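\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

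\title[The Mordell-Weil group over a $\Zp$-extension]{The Mordell-Weil group over a $\Zp$-extension:\\ a short proof of Lee's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lee's structure theorem for the Mordell-Weil group of an abelian variety over a $\Zp$-extension by a dimension count. The same count leads to short proofs of Lee's theorems on the Selmer and Tate-Shafarevich groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and the question}

Let $A$ be an abelian variety over a number field $K$, and let $K_\infty/K$ be a $\Zp$-extension with layers $K_n$. For $0\le n\le\infty$, descent gives an exact sequence
\[
0\to \cM_n\to \cS_n\to \Sha_n\to 0,
\]
where $\cM_n=A(K_n)\otimes\Qp/\Zp$, $\cS_n$ is the $p^\infty$-Selmer group of $A$ over $K_n$, and $\Sha_n$ is the $p$-primary part of the Tate-Shafarevich group. Since the work of Mazur \cite{Maz}, one studies all the layers together by regarding the sequence for $n=\infty$ as a sequence of modules over the Iwasawa algebra $\Lambda=\Zp[\![T]\!]$. Information returns to the layers through the restriction maps
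\[
s_n:\cS_n\to\cS_\infty[\omega_n],\qquad \omega_n=(1+T)^{p^n}-1.
\]
The Pontryagin duals of $\cM_\infty$, $\cS_\infty$ and $\Sha_\infty$ are finitely generated over $\Lambda$, so the following classical result applies to them.

\begin{theorem}[{\cite[Theorem 13.12]{Was}}]\label{structure}
Every finitely generated $\Lambda$-module $X$ admits a $\Lambda$-linear map with finite kernel and cokernel
\[
X\to E(X)=\Lambda^r\oplus\bigoplus_{i=1}^{t}\Lambda/\pi_i^{e_i},
\]
where each $\pi_i$ is $p$ or a distinguished irreducible polynomial, and $e_i\ge1$.
\end{theorem}

The \emph{elementary module} $E(X)$ is unique up to isomorphism and has no non-zero finite submodule. Theorem \ref{structure} puts no restriction on the prime powers $\pi_i^{e_i}$.

\begin{ques}
Which prime powers can occur in $E(\cM_\infty^\vee)$, and what excludes the others?
\end{ques}

Lee \cite{Lee} showed that only cyclotomic polynomials occur, and only to the first power. The proof computes an auxiliary functor $\fG$ on all finitely generated $\Lambda$-modules. We replace that computation by the following observation. The annihilators of the images of the $\cM_n$ cut out a descending chain in the torsion submodule of $\cM_\infty^\vee$. Since the $\cM_n$ are divisible, this chain can be read in a finite-dimensional $\Qp$-vector space, so it reaches zero after finitely many steps.

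\subsection{Main theorems}

All four statements below are due to Lee; our contribution is the proofs. Numbers of results in \cite{Lee} refer to the arXiv version of September 2018. Put $\Phi_0=T$ and $\Phi_k=\omega_k/\omega_{k-1}$ for $k\ge1$. The principal result is the following.

\begin{theoremintro}[Theorem \ref{thmA}]
Let $A$ be an abelian variety over a finite extension $F$ of $\mathbb{Q}$ or $\Qp$, and let $F_\infty/F$ be any $\Zp$-extension. There are integers $r,t,k_1,\dots,k_t\ge0$ and a $\Lambda$-linear injection with finite cokernel
\[
\left(A(F_\infty)\otimes\Qp/\Zp\right)^\vee\hookrightarrow\Lambda^r\oplus\bigoplus_{i=1}^t\Lambda/\Phi_{k_i}.
\]
\end{theoremintro}

\begin{remark}
The polynomial $\Phi_{b+1}$ is written $\omega_{b+1,b}$ in \cite{Lee}. That notation must be read as including $\Phi_0=T$, which occurs whenever $F$ is a number field, $A(F)$ is infinite and $r=0$.
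\end{remark}

The other three theorems concern the number field $K$. For a finitely generated $\Lambda$-module $X$, Lee's functor is $\fG(X)=\varprojlim_n\,(X/\omega_nX)[p^\infty]$.

\begin{theoremintro}[Theorem \ref{thmB}]
Assume that $\Coker(s_n)$ and $\Sha_n$ are finite for every $n<\infty$. Then $\Sha_\infty^\vee\simeq\fG(\cS_\infty^\vee)$, and this module is $\Lambda$-torsion.
\end{theoremintro}

\begin{theoremintro}[Theorem \ref{thmC}]
Assume in addition that the order of $\Coker(s_n)$ is bounded. Let $\mu,\lambda$ be the Iwasawa invariants of $\Sha_\infty^\vee$. Then $|\Sha_n|=p^{\mu p^n+\lambda n+\nu}$ for some integer $\nu$ and all large $n$.
\end{theoremintro}

We mark by a prime the objects attached to the dual abelian variety $A^t$. The superscript $\iota$ denotes the twist by the involution $1+T\mapsto(1+T)^{-1}$ of $\Lambda$.

\begin{theoremintro}[Theorem \ref{thmD}]
Assume that $\Coker(s_n)$ and $\Coker(s_n')$ are finite for every $n$. Then $E(\cS_\infty^\vee)\simeq E((\cS'_\infty)^\vee)^\iota$.
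\end{theoremintro}

As in \cite{Lee}, no group is assumed to be $\Lambda$-cotorsion.

\subsection{Comparison with earlier work}

\begin{itemize}
\item Lee proves Theorem A by showing that $\fG$ vanishes on the module in question. The structure is then extracted by evaluating $\fG$ on each kind of elementary module and following it through maps with finite kernel and maps with finite cokernel \cite[A.2.9--A.2.12]{Lee}. Lim's abstract variant \cite[\S2]{Lim23} rests on the same computation, and the recent paper \cite{Lim26} quotes Lee's theorem. Our proof of Theorem A does not use $\fG$, the cokernels of restriction maps, or limits of exact sequences. It shares with Lee's proof the use of divisibility and of Theorem \ref{structure}.
\medskip
\item Rational points over $\Zp$-extensions were studied earlier by Mazur \cite{Maz} and Wingberg \cite{Win}. For a cotorsion Selmer group, it is a familiar argument that the divisible subgroups coming from the layers stabilize because their coranks are bounded; compare \cite[Theorems 1.9 and 1.10]{Gr99}. Tan \cite[Theorem 5]{Tan} treats these subgroups over $\Zp^d$-extensions, again in the cotorsion case. Our chain argument is the dual of the familiar one. The point is that the dual form can be applied to the torsion submodule alone, whatever the $\Lambda$-rank.
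\medskip
\item Theorem C extends \cite[Theorem 1.10]{Gr99}. Bounds on $\Ker(s_n)$ and $\Coker(s_n)$ give the formula only up to a bounded error, so we also check that the relevant orders are eventually constant. Norm maps are used for this as in Iwasawa's proof of the growth formula for class numbers \cite[\S13.3]{Was}.
\medskip
\item For Theorem D, Lee uses the Greenberg-Wiles formula, a second functor $\mathfrak{F}$ computed by Iwasawa adjoints, and the compatibility of Flach's pairings along the tower. We use an isogeny $A\to A^t$ and the Cassels-Tate pairing on each layer separately. Lai, Longhi, Tan and Trihan \cite{LLTT} derive functional equations from compatible systems of such pairings, and the separate treatment of the $\iota$-invariant cyclotomic factors appears in their work. The idea of comparing $\Lambda$-modules through orders of finite quotients is Greenberg's \cite{Gr89}; Hao and Lim \cite{HL} follow Greenberg's method to obtain an analogue of Theorem D over the cyclotomic tower. The test elements $\pi+p^m$ and $p+T^m$ in Lemma \ref{duality} are borrowed from Mazur and Rubin \cite[\S5.3]{MR}.
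\end{itemize}

\subsection{Organization of the paper}

\begin{itemize}
\item Section 2 contains the whole proof of Theorem A. It uses nothing from the later sections or from the appendix.
\item Sections 3, 4 and 5 treat Theorems B, C and D respectively.
\item The appendix proves the two facts about $\Lambda$-modules needed in Sections 3--5.
\end{itemize}

\subsection{Notations}

\begin{itemize}
\item The prime $p$ is fixed. We write $\Gamma$ for the Galois group of the $\Zp$-extension, put $\Gamma_n=\Gamma^{p^n}$, and identify $\Zp[\![\Gamma]\!]$ with $\Lambda$ by sending a topological generator $\gamma$ to $1+T$. The factors of $\omega_n=\Phi_0\cdots\Phi_n$ are distinct distinguished irreducible polynomials. We call the $\Phi_k$ the \emph{cyclotomic} primes. The involution $\iota$ fixes each ideal $(\Phi_k)$.
\medskip
\item The group $\Gamma$ acts on $M^\vee=\mathrm{Hom}_{\mathrm{cts}}(M,\Qp/\Zp)$ by $(\gamma x)(m)=x(\gamma^{-1}m)$. For $W\subset M$, we write $W^\perp\subset M^\vee$ for the group of characters vanishing on $W$.
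\medskip
\item A submodule $W\subset X$ is \emph{saturated} if $X/W$ has no $p$-torsion.
\medskip
\item For a finitely generated $\Lambda$-module $X$, let $P_n=P_n(X)$ be the inverse image in $X$ of the finite group $(X/\omega_nX)[p^\infty]$. It is the smallest saturated submodule containing $\omega_nX$. Since $X=\varprojlim X/\omega_nX$, we have
\[
\fG(X)=\bigcap_n P_n\subset X.
\]
\end{itemize}

\section{Structure of the limit Mordell-Weil group}

In this section $F$ is a finite extension of $\mathbb{Q}$ or $\Qp$, $F_\infty/F$ is a $\Zp$-extension with layers $F_n$, and $A$ is an abelian variety over $F$. Put $M=A(F_\infty)\otimes\Qp/\Zp$. The following standard fact is used tacitly in \cite{Lee}. We recall the usual argument (compare \cite[\S3.1]{Lim20}).

\begin{lemma}\label{fg}
The $\Lambda$-module $M^\vee$ is finitely generated. If $F$ is a number field, so is the dual of the $p^\infty$-Selmer group of $A$ over $F_\infty$.
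\end{lemma}

\begin{proof}
In the local case let $\Omega$ be an algebraic closure of $F$. In the global case let $\Omega$ be the maximal extension of $F$ unramified outside $p$, $\infty$ and the bad places of $A$. The groups in question embed in $H=H^1(\Omega/F_\infty,A[p^\infty])$ by Kummer theory. Since $H^1(\Omega/F,A[p])$ is finite, $H^1(\Omega/F,A[p^\infty])$ is cofinitely generated over $\Zp$. It maps onto $H^\Gamma$ because $\Gamma$ has cohomological dimension one. By Nakayama's lemma for compact modules, $H^\vee$ is finitely generated over $\Lambda$, and so are its quotients.
\end{proof}

\subsection{Proof of Theorem A}

\begin{lemma}\label{chain}
In a finitely generated torsion $\Lambda$-module $U$, every descending chain of saturated submodules is eventually constant.
\end{lemma}

\begin{proof}
The module $U$ is a quotient of $(\Lambda/f)^d$ for some $f\ne0$, so $U[1/p]$ is finite-dimensional over $\Qp$ by Weierstrass preparation. A saturated submodule $W$ is the inverse image in $U$ of the subspace $W[1/p]$.
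\end{proof}

Parts (2) and (3) of the next theorem make up \cite[Theorem 2.1.2]{Lee}.

\begin{theorem}\label{thmA}
Let $X=M^\vee$, and let $U$ be its $\Lambda$-torsion submodule.
\begin{enumerate}
\item We have $\omega_NU=0$ for some $N$.
\item There is a $\Lambda$-linear injection $X\hookrightarrow\Lambda^r\oplus\bigoplus_{i=1}^t\Lambda/\Phi_{k_i}$ with finite cokernel.
\item We have $\fG(X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_n$ be the image of $A(F_n)\otimes\Qp/\Zp$ in $M$. The submodules $M_n^\perp\subset X$ have three properties:
\begin{itemize}
\item they are saturated, because $M_n$ is divisible;
\item they decrease and have zero intersection, because the $M_n$ increase and have union $M$;
\item they satisfy $\omega_nX\subset M_n^\perp$, because $\Gamma_n$ fixes $M_n$.
\end{itemize}

(1) By Lemma \ref{chain} the chain $U\cap M_n^\perp$ is eventually constant, hence eventually zero. Thus $\omega_NU\subset U\cap M_N^\perp=0$ for large $N$.

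(2) Take the map $X\to E(X)$ of Theorem \ref{structure}. Since $M$ is divisible, $X$ has no $p$-torsion, so the finite kernel is zero. The image of $U$ has finite index in the torsion submodule $E_{\mathrm{tor}}=\bigoplus\Lambda/\pi_i^{e_i}$ of $E(X)$. By (1), $\omega_NE_{\mathrm{tor}}$ is finite, hence zero. So each $\pi_i^{e_i}$ divides $\omega_N=\Phi_0\cdots\Phi_N$, and must be one of the $\Phi_k$.

(3) The first and third properties give $P_n\subset M_n^\perp$, and the second then gives $\bigcap P_n=0$.
\end{proof}

\section{The Selmer group and $\Sha$}

From now on we work over the number field $K$, with the notation of the introduction. Put $X=\cS_\infty^\vee$, which is finitely generated by Lemma \ref{fg}. Put also $P_n=P_n(X)$ and $M_n=s_n(\cM_n)$. Annihilators are taken in $X$; in particular $\cS_\infty[\omega_n]^\perp=\omega_nX$ and $\cM_\infty^\perp=\Sha_\infty^\vee$.

\begin{theorem}\label{thmB}
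Assume that $\Coker(s_n)$ and $\Sha_n$ are finite for every $n<\infty$. Then $\Sha_\infty^\vee=\fG(X)$ inside $X$, and this module is $\Lambda$-torsion.
\end{theorem}

\begin{proof}
The group $M_n$ is divisible, and by hypothesis it has finite index in $\cS_\infty[\omega_n]$. Hence $M_n^\perp$ is saturated and contains $\omega_nX$ with finite index. In other words,
\begin{equation}\label{perp}
M_n^\perp=P_n.
\end{equation}
Intersecting over $n$ gives $\cM_\infty^\perp=\fG(X)$. This is a torsion module by Proposition \ref{G}(1).
\end{proof}

\section{The size of $\Sha$}

\begin{theorem}\label{thmC}
Assume that $\Sha_n$ is finite for every $n<\infty$, and that $\Coker(s_n)$ is finite of bounded order. Let $\mu,\lambda$ be the Iwasawa invariants of $\Sha_\infty^\vee$. There is an integer $\nu$ such that $|\Sha_n|=p^{\mu p^n+\lambda n+\nu}$ for all large $n$.
\end{theorem}

Put $J_n=s_n(\cS_n)^\perp$. These submodules of $X$ decrease, have zero intersection, and satisfy $J_n/\omega_nX=\Coker(s_n)^\vee$. The next lemma holds without the hypotheses of the theorem.

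\begin{lemma}\label{stable}
\begin{enumerate}
\item The groups $\Ker(s_n)$ and $\Ker(s_n)\cap\cM_n$ are finite, and their orders are eventually constant.
\item For large $n$, the group $\Coker(s_n)^\vee$ embeds in $\Coker(s_{n+1})^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B=A(K_\infty)[p^\infty]$. By inflation-restriction, the two groups are the intersections of $H^1(\Gamma_n,B)\simeq B/\omega_nB$ with $\cS_n$ and with $\cM_n$, inside $H^1(K_n,A[p^\infty])$. The kernel of $\omega_n$ on $B$ is the finite group $A(K_n)[p^\infty]$. So $\omega_nB$ contains the maximal divisible subgroup of $B$, which has finite index. It follows that $B/\omega_nB$ is finite and that the descending chain $\omega_nB$ is eventually constant.

The corestriction $H^1(\Gamma_{n+1},B)\to H^1(\Gamma_n,B)$ is the projection $B/\omega_{n+1}B\to B/\omega_nB$, so it is bijective for large $n$. Corestriction commutes with inflation, and it maps $\cS_{n+1}$ into $\cS_n$ and $\cM_{n+1}$ into $\cM_n$. Both orders are therefore eventually non-increasing, hence eventually constant.

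(2) Corestriction from $K_{n+1}$ to $K_n$ followed by restriction is multiplication by $\Phi_{n+1}$. Thus $\Phi_{n+1}s_{n+1}(\cS_{n+1})\subset s_n(\cS_n)$, and dually $\Phi_{n+1}J_n\subset J_{n+1}$. We show that
\[
\Phi_{n+1}:J_n/\omega_nX\to J_{n+1}/\omega_{n+1}X
\]
is injective for large $n$. Let $X^0$ be the finite kernel of $X\to E(X)$. For large $n$, we have $J_n\cap X^0=0$ and $\Phi_{n+1}$ is injective on $E(X)$. Hence $\Phi_{n+1}$ is injective on $J_n$. If $x\in J_n$ and $\Phi_{n+1}x=\omega_{n+1}y$ with $y\in X$, then $\Phi_{n+1}$ kills $x-\omega_ny\in J_n$, so $x=\omega_ny$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The map $\Sha_n=\cS_n/\cM_n\to\cS_\infty[\omega_n]/M_n$ induced by $s_n$ has kernel $\Ker(s_n)/(\Ker(s_n)\cap\cM_n)$ and cokernel $\Coker(s_n)$. By \eqref{perp}, its target is dual to $P_n/\omega_nX$. Therefore
\[
|\Sha_n|=|P_n/\omega_nX|\cdot\frac{[\Ker(s_n):\Ker(s_n)\cap\cM_n]}{|\Coker(s_n)|}.
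\]
By Lemma \ref{stable}, the numerator of the fraction is eventually constant and the denominator is eventually non-decreasing. The denominator is bounded, so it too is eventually constant. Now apply Proposition \ref{G}(3) and Theorem \ref{thmB}.
\end{proof}

\section{The algebraic functional equation}

\subsection{The Cassels-Tate pairing}

For each $n<\infty$ there is a canonical pairing $\Sha_n\times\Sha_n'\to\Qp/\Zp$, invariant under $\Gal(K_n/K)$, whose left and right kernels are the maximal divisible subgroups \cite[Theorem I.6.13]{Mil}. Put
\[
D_n=\cS_n^\vee[p^\infty].
\]
This finite group is dual to the quotient of $\cS_n$ by its maximal divisible subgroup. Since $\cM_n$ is divisible, that quotient equals the corresponding quotient of $\Sha_n$. The pairing thus gives an isomorphism of $\Lambda$-modules
\begin{equation}\label{CT}
D_n'\simeq D_n^\vee .
\end{equation}
We need no relation between these isomorphisms for different $n$.

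\subsection{Proof of Theorem D}

\begin{theorem}\label{thmD}
Assume that $\Coker(s_n)$ and $\Coker(s_n')$ are finite for every $n$. Then $E(X)\simeq E(X')^\iota$.
\end{theorem}

\begin{proof}
There are $K$-isogenies $A\to A^t$ and $A^t\to A$ whose composites are multiplication by a non-zero integer. That integer is a unit in the localization $\Lambda_{(\Phi_k)}$, so $X_{(\Phi_k)}\simeq X'_{(\Phi_k)}$ for every $k$. Hence $E(X)$ and $E(X')$ have the same free summands and the same summands at cyclotomic primes. Twisting by $\iota$ does not change these summands.

Let $G=\fG(X)$. By Proposition \ref{G}(1), $G$ is a torsion module, and $E(X)$ and $E(G)$ have the same summands at every non-cyclotomic prime. The same holds for $X'$ and $G'=\fG(X')$. So it suffices to prove $E(G)\simeq E(G')^\iota$.

The map $u_n:X\to\cS_n^\vee$ dual to restriction has kernel $J_n$ and cokernel $\Ker(s_n)^\vee$. Since $J_n/\omega_nX$ is finite by hypothesis, $u_n^{-1}(D_n)=P_n$. Thus $u_n(G)\subset D_n$ and
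\[
[D_n:u_n(G)]\le|\Ker(s_n)|\cdot[P_n:G+\omega_nX].
\]
The right side is bounded, by Lemma \ref{stable}(1) and Proposition \ref{G}(2). The kernels $G\cap J_n$ of the maps $G\to D_n$ decrease and have zero intersection. All of this applies equally to $A^t$. In view of \eqref{CT}, Lemma \ref{duality} gives $E(G)\simeq E(G')^\iota$.
\end{proof}

\appendix

\section{Two facts about $\Lambda$-modules}

\subsection{The functor $\fG$}

We recall Iwasawa's growth formula \cite[Proposition 13.19 and Lemma 13.21]{Was}. Let $Z$ be a finitely generated torsion $\Lambda$-module, and suppose that $Z/(\omega_n/\omega_N)Z$ is finite for all $n\ge N$. Then this quotient has order $p^{\mu(Z)p^n+\lambda(Z)n+c}$ for some integer $c$ and all large $n$. The formula is needed only for part (3) below.

\begin{prop}\label{G}
Let $X$ be a finitely generated $\Lambda$-module with torsion submodule $U$, and let $G=\fG(X)$.
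\begin{enumerate}
\item For all large $n$, we have $\omega_nU\subset G\subset U$ and $G/\omega_nU$ is finite.
\item The finite index $[P_n:G+\omega_nX]$ is eventually constant.
\item There is an integer $\nu$ such that $|P_n/\omega_nX|=p^{\mu(G)p^n+\lambda(G)n+\nu}$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed the torsion-free module $V=X/U$ in some $\Lambda^r$. Since $\Lambda/\omega_n$ has no $p$-torsion, the image of $P_n$ in $\Lambda^r$ lies in $\omega_n\Lambda^r$. Write this image as $\omega_nL_n$, with $V\subset L_n\subset\Lambda^r$. As $\bigcap\omega_n\Lambda^r=0$, we get $G\subset U$. By Lemma \ref{chain}, there is $N$ such that $P_n\cap U=G$ for $n\ge N$. Since $\omega_nX\cap U=\omega_nU$, we obtain for $n\ge N$ an exact sequence of finite groups
\begin{equation}\label{seq}
0\to G/\omega_nU\to P_n/\omega_nX\to L_n/V\to0.
\end{equation}
This proves (1).

The inclusion $\Phi_{n+1}P_n\subset P_{n+1}$ gives $L_n\subset L_{n+1}$. As $\Lambda$ is Noetherian, $L_n$ is eventually constant, which proves (2).

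For (3), put $Z=\omega_NU$. It has finite index in $G$, and $\omega_nU=(\omega_n/\omega_N)Z$. Apply Iwasawa's formula to $Z$ and use \eqref{seq}.
\end{proof}

\subsection{Duality by counting}

\begin{lemma}\label{duality}
Let $G,G'$ be finitely generated torsion $\Lambda$-modules, and let $u_n:G\to D_n$ and $u_n':G'\to D_n'$ be $\Lambda$-linear maps to finite modules. Assume that in each of the two families the kernels decrease and have zero intersection, and the cokernels have order at most a constant $c$. If $D_n'\simeq D_n^\vee$ for all $n$, then $E(G)\simeq E(G')^\iota$.
\end{lemma}

\begin{proof}
Replace $G'$ and $D_n'$ by their $\iota$-twists, so that the goal is $E(G)\simeq E(G')$. Each $f\in\Lambda$ now acts on $D_n'$ by the transpose of its action on $D_n$. Hence $|fD_n|=|fD_n'|$.

Given $f,g\in\Lambda$, write $h(H)=[fH:gfH]$ for a $\Lambda$-module $H$. Then $h(D_n)=h(D_n')$. Since $u_n(G)$ has index at most $c$ in $D_n$, the ratio $h(D_n)/h(u_n(G))$ lies between $c^{-1}$ and $c$. By compactness, the modules $gfG+(fG\cap\Ker u_n)$ have intersection $gfG$. If $h(G)$ is finite, they therefore equal $gfG$ for large $n$, and then $h(u_n(G))=h(G)$. The same applies to $G'$. Thus
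\begin{equation}\label{ratio}
c^{-2}\le h(G)/h(G')\le c^2\qquad\text{whenever $h(G)$ and $h(G')$ are finite.}
\end{equation}

Fix $k\ge0$ and a prime $\pi$ as in Theorem \ref{structure}. Put $\tau=p$ if $\pi\ne p$, and $\tau=T$ if $\pi=p$. Then $q=|\Lambda/(\pi,\tau)|$ is finite and greater than $1$. We take
\[
f=\pi^k,\qquad g=\pi+\tau^m,
\]
and compute $h$ on the summands of $E(G)$ as $m\to\infty$.
\begin{itemize}
\item For $H=\Lambda/\pi^e$, the module $fH$ is a successive extension of $\max(e-k,0)$ copies of $\Lambda/\pi$. On each copy $g$ acts injectively, as $\tau^m$. So $h(H)=q^{m\max(e-k,0)}$.
\item For $H=\Lambda/\rho^e$ with a prime $\rho\ne\pi$, we have $fH\simeq H$. The ideal $(\rho^e,\pi)$ has finite index, so it contains $\tau^{m-1}$ for large $m$. Then $g\equiv\pi(1+a\tau)\pmod{\rho^e}$ for some $a\in\Lambda$, and $1+a\tau$ is a unit. So $h(H)=|\Lambda/(\rho^e,\pi)|$ is independent of large $m$.
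\end{itemize}
The map $fG\to fE(G)$ has finite kernel and cokernel. Hence $h(G)$ and $h(E(G))$ agree up to a factor bounded independently of $g$. If $e_1,e_2,\dots$ are the exponents with which $\pi$ occurs in $E(G)$, we conclude that
\[
\log_q h(G)=m\sum_i\max(e_i-k,0)+O(1)\qquad(m\to\infty),
\]
and similarly for $G'$. By \eqref{ratio}, the sum $a_k=\sum_i\max(e_i-k,0)$ is the same for $G$ and $G'$. For $k\ge1$, the number of summands $\Lambda/\pi^k$ is $a_{k-1}-2a_k+a_{k+1}$. Therefore $E(G)\simeq E(G')$.
\end{proof}

\end{document}
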